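\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\z}{\zeta}
\newcommand{\bl}[1]{\mathbf{#1}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capp}{\operatorname{cap}_p}

\begin{document}
\title{A Boundary Estimate at Almost Every Time for Singular Parabolic Equations in the Whole Range $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lateral boundary behaviour of bounded solutions to singular parabolic equations of $p$-laplacian type, assuming neither monotonicity of the operator nor regularity of the coefficients. For every $1<p<2$ we prove a decay estimate in terms of the Wiener integral with the optimal exponent $\frac1{p-1}$. The constant in the estimate is an integrable function of time, and it is bounded if $p>\frac{2N}{N+1}$. Hence a Wiener point is a point of continuity at almost every time. For $p\le\frac{2N}{N+1}$ this is sharp: the exceptional times can have infinite measure for any prescribed Hausdorff gauge $h$ with $h(r)/r\to\infty$ as $r\to0$.

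\medskip
\noindent{\bf AMS Subject Classification (2020):} Primary 35K67, 35B65; Secondary 35B45, 31C45

\medskip
\noindent{\bf Key Words:} Parabolic $p$-laplacian, sub-critical range, Wiener integral, weak Harnack inequality, exceptional times.
\end{abstract}

\section{Introduction}
We work in a cylinder $E_T=E\times(0,T]$, whose base is an arbitrary bounded open set $E\subset\rn$, $N\ge2$. Our subject is the problem
\begin{equation}\label{Eq:pb}
\left\{
\begin{aligned}
&u_t-\dvg\bl A(x,t,u,Du)=0&&\text{weakly in }E_T,\\
&(u-g)(\cdot,t)\in W^{1,p}_o(E)&&\text{for a.e. }t\in(0,T),
\end{aligned}\right.
\end{equation}
under the following hypotheses.
\begin{itemize}
\item {\bf (H1)}: $1<p<2$, and $\bl A$ is a Carath\'eodory function such that, for two constants $C_o,C_1>0$,
\[
\bl A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\bl A(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\]
\item {\bf (H2)}: $g\in L^p(0,T;W^{1,p}(E))\cap C(\overline{E_T})$.
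\end{itemize}
Solutions belong to $C(0,T;L^2(E))\cap L^p(0,T;W^{1,p}(E))$ and are assumed to be bounded. They are then locally H\"older continuous in $E_T$, see \cite[Chapter IV]{DiB}. No initial condition is needed. The numbers $\{p,N,C_o,C_1\}$ are the \emph{data}, and $\gm$ and $c$ denote positive constants that depend only on them and may change from line to line. We write $p_*=\frac{2N}{N+1}$, $K_\rho(y)=y+(-\rho,\rho)^N$ and $K_\rho=K_\rho(0)$.

Given $x_o\in\partial E$, we use the elliptic $p$-capacity to define
\[
\dl(\rho)=\frac{\capp(K_\rho(x_o)\setminus E,K_{\frac32\rho}(x_o))}{\capp(K_\rho(x_o),K_{\frac32\rho}(x_o))},
\qquad W(\rho,R)=\int_\rho^R[\dl(s)]^{\frac1{p-1}}\frac{ds}s .
\]
We call $x_o$ a \emph{Wiener point} if $W(0,1)=\infty$.

Fix $R>0$ and $J=[t_1,t_2]\subset(0,T)$. Let $g^+$ and $g^-$ be the maximum and the minimum of $g$ on $(\partial E\cap\overline{K_R(x_o)})\times J$, and let $\om_o>0$ satisfy
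\begin{equation}\label{Eq:omo}
g^--\om_o\le u\le g^++\om_o\ \text{ in }(K_R(x_o)\cap E)\times J,\qquad|J|\ge\om_o^{2-p}R^p .
\end{equation}
For a given $J$ this can always be arranged by taking $R$ small. The quantity to be estimated is
\[
\om(\rho,t)=\limsup_{J\ni\tau\to t}\ \sup_{x\in K_\rho(x_o)\cap E}\dist\big(u(x,\tau),[g^-,g^+]\big).
\]
The oscillation of $u(\cdot,t)$ over $K_\rho(x_o)\cap E$ is at most $2\om(\rho,t)+g^+-g^-$. Our main result is the following.

\begin{theorem}\label{Thm:1}
Let $u$ be a bounded weak solution to \eqref{Eq:pb}, and assume {\bf (H1)}, {\bf (H2)} and \eqref{Eq:omo}. There are constants $c,\gm>0$, depending only on the data, and a measurable function $\Gamma:J\to[0,\infty]$, such that
\begin{equation}\label{Eq:main}
\om(\rho,t)\le\Gamma(t)\,\om_o\exp\left\{-c\int_\rho^R[\dl(s)]^{\frac1{p-1}}\frac{ds}s\right\}
\end{equation}
for all $t\in J$ and all $0<\rho\le R$, where
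\begin{itemize}
\item[\rm(i)] for every $1<p<2$, $\displaystyle\fint_J\Gamma\,dt\le\gm$;
\item[\rm(ii)] if $p_*<p<2$, then also $\Gamma(t)\le\gm$ for all $t\ge t_1+\frac12\om_o^{2-p}R^p$.
\end{itemize}
\end{theorem}

In particular, for every $\epsilon\in(0,1)$, estimate \eqref{Eq:main} holds with the constant $\gm/\epsilon$, for all radii at once, outside a set of times of measure at most $\epsilon|J|$. We deduce a form of the Wiener criterion that is valid in the whole singular range.

\begin{corollary}\label{Cor:1}
Let $1<p<2$ and $x_o\in\partial E$. Then $x_o$ is a Wiener point if and only if, for all $\bl A$ and $g$ as in {\bf (H1)}--{\bf (H2)}, every bounded weak solution to \eqref{Eq:pb} satisfies
\begin{equation}\label{Eq:cont}
\lim_{E_T\ni(x,\tau)\to(x_o,t)}u(x,\tau)=g(x_o,t)\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{corollary}

For $p\le p_*$, ``almost every'' cannot be improved in the scale of Hausdorff measures. For $p<p_*$ this remains so if the Wiener condition is strengthened by raising $\dl$ to an arbitrarily large power.

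\begin{theorem}\label{Thm:2}
Let $1<p\le p_*$. Let $q=\frac1{p-1}$ if $p=p_*$, and let $q\ge\frac1{p-1}$ be arbitrary if $p<p_*$. Let $h$ be a non-decreasing gauge function with $h(r)/r\to\infty$ as $r\to0$. Then there exist a bounded domain $E$ with $x_o=0\in\partial E$ and $\int_0^1[\dl(s)]^q\frac{ds}s=\infty$, a smooth $g$, an operator
\[
\bl A=a(x,t)|\xi|^{p-2}\xi,\qquad\Lambda^{-1}\le a\le\Lambda=\Lambda(N,p,q),
\]
a bounded weak solution $u$ to \eqref{Eq:pb}, and a compact set $Z\subset(0,T)$ with $\mathcal H^h(Z)=\infty$, such that
\[
\liminf_{E\ni x\to0}u(x,t)\le g(0,t)-\tfrac14\qquad\text{for every }t\in Z .
\]
In particular, $Z$ can have Hausdorff dimension one.
\end{theorem}

\subsection{Novelty and Significance}
For elliptic equations of $p$-laplacian type, boundary estimates in terms of $W$ are due to Maz'ya \cite{Maz} and to Gariepy and Ziemer \cite{GZ}. The exponent $\frac1{p-1}$ is optimal by the work of Kilpel\"ainen and Mal\'y \cite{KM}. For the prototype parabolic $p$-laplacian, Wiener points are regular for every $p>1$ \cite{KL,BBGP}. Avelin and Parviainen \cite{AP} recently found a criterion for the prototype in non-cylindrical sets, for $p>p_*$, $p\ne2$.

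For operators with measurable coefficients and $p_*<p<2$, the sufficiency of the Wiener condition is due to Skrypnik \cite{Sk}. Our starting point is the estimate of Gianazza, Liao and Lukkari \cite[Theorem 1.1]{GLL}, which holds in the same range for $\bl A$ monotone in $\xi$ and Lipschitz in $u$. For $p>2$ see \cite{GLd}. For $p\le p_*$, Gianazza and Liao \cite{GL} proved an analogous estimate under the same assumptions on $\bl A$, but with $\dl^{q_o}$ for some $q_o>\frac1{p-1}$ depending on the data. They suggested that this loss is only technical, and that the exponent $\frac1{p-1}$ might be reached for all $1<p<2$.

Theorems \ref{Thm:1} and \ref{Thm:2} determine in what sense this is true. The optimal exponent holds in the whole range, under {\bf (H1)} alone, at almost every time. For $p\le p_*$ it can fail on a set of times of dimension one, and for $p<p_*$ no $q_o$ depending only on $N$ and $p$ works at every time. The main new result is part (i) of Theorem~\ref{Thm:1}. Part (ii) recovers the estimate of \cite{GLL}, without the monotonicity and Lipschitz assumptions, and with $\rho$ instead of $\rho^\al$ as the lower limit of integration. We derive it from the key lemma of \cite{GLL} by an elementary device. We do not characterize the individual regular times of a given sub-critical operator.

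The scheme of the proof goes back to \cite{GZ}: the energy of a bounded super-solution on a cube is controlled by the increase of its infimum from one scale to the next. The usual tool is the weak Harnack inequality, which is not available for $p\le p_*$. We show that a substitute survives after averaging in time. The lower bounds gained at the various scales are then functions of time, and their derivatives act as sources at all smaller scales. We choose the gain $k$ at scale $\rho$ so that $|k'|\le\gm\rho^{-p}k^{p-1}$, and this makes the sources summable.

Section~\ref{S:2} collects preliminary facts. The averaged inequality is proved in Section~\ref{S:3} and summed over the scales in Section~\ref{S:4}. Theorem~\ref{Thm:1} and Corollary~\ref{Cor:1} are proved in Section~\ref{S:5}, and Theorem~\ref{Thm:2} in Section~\ref{S:6}.

\section{Super-Solutions, Capacity and Expansion of Positivity}\label{S:2}
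A function $w\in C(I;L^2(K))\cap L^p(I;W^{1,p}_{\rm loc}(K))$ is called a \emph{sub(super)-solution} in $K\times I$ if $w_t-\dvg\bl F\le(\ge)\,0$ weakly, for some measurable field $\bl F$ with
\begin{equation}\label{Eq:F}
\bl F\cdot Dw\ge C_o|Dw|^p,\qquad|\bl F|\le C_1|Dw|^{p-1}.
\end{equation}
These classes are invariant under translations, addition of constants, and the scaling $w\mapsto\mu^{-1}w(\rho x,\mu^{2-p}\rho^pt)$. A change of sign interchanges them. They fit in the usual framework because of the next observation.

\begin{lemma}\label{Lm:mon}
If \eqref{Eq:F} holds, then $\bl F=\tilde{\bl A}(x,t,Dw)$ for an operator $\tilde{\bl A}(x,t,\xi)$ which is monotone in $\xi$ and satisfies {\bf (H1)} with constants depending only on the data.
\end{lemma}
\begin{proof}
Where $Dw\ne0$, let $\bl e=Dw/|Dw|$ and $\bl b=|Dw|^{1-p}\bl F-\frac12C_o\bl e$. Then $\bl b\cdot\bl e\ge\frac12C_o$ and $|\bl b|\le C_o+C_1$. The field
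\[
\tilde{\bl A}(x,t,\xi)=\tfrac12C_o|\xi|^{p-2}\xi+\frac{|\bl b\cdot\xi|^{p-2}(\bl b\cdot\xi)}{(\bl b\cdot\bl e)^{p-1}}\,\bl b
\]
is the gradient of a convex function of $\xi$, has the required bounds, and equals $\bl F$ at $\xi=Dw$. Where $Dw=0$, omit the second term.
\end{proof}

All tests below are understood modulo a Steklov average. Let $w\ge0$ be a bounded sub-solution, for instance $w=(M-v)_+$ with $v\ge0$ a super-solution, and let $\z=\z(x)$ be a cut-off function. Testing with $w\z^p$ gives
\begin{equation}\label{Eq:en1}
\frac12\int w^2\z^pdx\Big|_s^t+C_o\int_s^t\!\!\int|Dw|^p\z^p\le pC_1\int_s^t\!\!\int w|Dw|^{p-1}\z^{p-1}|D\z|,
\end{equation}
and by Young's inequality
\begin{equation}\label{Eq:en2}
\int w^2\z^pdx\Big|_s^t+C_o\int_s^t\!\!\int|Dw|^p\z^p\le\gm\int_s^t\!\!\int w^p|D\z|^p .
\end{equation}

In the setting of Theorem~\ref{Thm:1}, let $w$ be either $(u-g^+)_+$ or $(g^--u)_+$, extended by zero outside $E$. By \cite[Lemma 2.1]{GLL} and its proof (see also \cite[\S2.2]{GL}), $w$ is a sub-solution in $K_R(x_o)\times J$, and for a.e. $t$ we have $\z w(\cdot,t)\in W^{1,p}_o(E)$ for all $\z\in C_o^\infty(K_R(x_o))$. We express the last property by saying that $w$ \emph{vanishes outside $E$}. For $2\rho\le R$ and a.e. $t$, it implies Maz'ya's inequality
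\begin{equation}\label{Eq:maz}
\dl(\rho)\int_{K_{2\rho}(x_o)}w^pdx\le\gm\rho^p\int_{K_{2\rho}(x_o)}|Dw|^pdx .
\end{equation}
Indeed, let $\bar w$ be the mean of $w$ on $K_{2\rho}(x_o)$, and let $\z$ be a cut-off function between $K_\rho(x_o)$ and $K_{\frac32\rho}(x_o)$. Then $\z(\bar w-w)=\bar w$ quasi everywhere on $K_\rho(x_o)\setminus E$, so the Poincar\'e inequality gives $\bar w^p\dl(\rho)\rho^{N-p}\le\gm\int_{K_{2\rho}(x_o)}|Dw|^p$. Since $\dl\le1$, a second use of the Poincar\'e inequality yields \eqref{Eq:maz}. We also need the standard property (see \cite[Chapter 2]{HKM})
\begin{equation}\label{Eq:doub}
\dl(s)\le\gm\,\dl(\rho)\qquad\text{for }\rho/100\le s\le\rho .
\end{equation}

The expansion of positivity holds for all $1<p<2$ in the following form \cite[Chapter 4, Proposition 5.1]{DGV}.

\begin{proposition}\label{Prop:EP}
There are $\sigma,\varepsilon,\eta\in(0,1)$, depending only on the data, with the following property. Let $M>0$, $\tau=\sigma M^{2-p}\rho^p$, and let $v\ge0$ be a super-solution in $K_{16\rho}(y)\times[s,s+\tau]$. If $v(\cdot,s)\ge M$ on at least half of $K_\rho(y)$, then
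\[
v(\cdot,t)\ge\eta M\ \text{ a.e. in }K_{2\rho}(y),\quad\text{for all }t\in[s+(1-\varepsilon)\tau,s+\tau].
\]
\end{proposition}

We need a version with power-like dependence on the measure of the positivity set. Results of this kind are known (compare \cite{DGV,FV}) and rest on the clustering idea of \cite{DGVc}. We include a proof of the form we use.

\begin{lemma}\label{Lm:pow}
There are $c_o\in(0,1)$ and $d\ge1$, depending only on the data, with the following property. Let $M>0$, $\al\in(0,1)$, and let $v\ge0$ be a super-solution in $K_{100}\times[s,s+M^{2-p}]$ with $|[v(\cdot,s)\ge M]\cap K_4|\ge\al$. Set $H=c_o\al^dM$. Then $v\ge H$ in $K_1\times I$, for some interval $I\subset[s,s+M^{2-p}]$ with $|I|\ge H^{2-p}$.
\end{lemma}
\begin{proof}
We may assume $M=1$ and $s=0$. Let $f=\min\{v,1\}$ and $w=1-f$, so that $0\le1-w^2\le2f$. By \eqref{Eq:en2}, with a cut-off between $K_4$ and $K_5$,
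\[
2\int_{K_5}f(x,t)\,dx\ge\int(1-w^2)\z^p(x,t)\,dx\ge\al-\gm t\ge\frac\al2\qquad\text{for }0\le t\le c_1\al,
\]
where $c_1\le\frac12$. With a cut-off between $K_5$ and $K_6$ we get $\int_0^1\int_{K_5}|Df|^p\le\gm$. Hence at some time $s_0\in(0,c_1\al)$ we have $\int_{K_5}f\,dx\ge\al/4$ and $\int_{K_5}|Df|\,dx\le\gm/\al$.

Split $K_5$ into congruent cubes $K_r(y)$ with $r=5\cdot2^{-n}$, and let $f_y$ be the mean of $f(\cdot,s_0)$ on $K_r(y)$. By the Poincar\'e inequality we can choose $n$, with $2^n\le\gm\al^{-2}$, so that
\[
\sum_y\int_{K_r(y)}|f-f_y|\,dx\le\frac{\gm r}\al\le\frac\al{64}.
\]
The cubes with $\fint_{K_r(y)}|f-f_y|>f_y/4$ contribute at most $\al/16$ to $\int_{K_5}f$. So do the cubes with $f_y<\al/(16|K_5|)$. Thus some cube $K_r(y)$ is of neither kind, and $f\ge f_y/2$ on at least half of it. Therefore $v(\cdot,s_0)\ge M_o=c_2\al$ on at least half of $K_r(y)$, where we take $c_2$ so small that $100c_2^{2-p}\le1$.

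Apply Proposition~\ref{Prop:EP} for $i=0,\dots,n$, with radius $2^ir$, level $\eta^iM_o$ and initial time $s_i$, where
\[
s_{i+1}=s_i+\tau_i,\qquad\tau_i=\sigma(\eta^iM_o)^{2-p}(2^ir)^p.
\]
This is allowed because $K_{80}(y)\subset K_{100}$ and $\sum\tau_i\le50M_o^{2-p}\le\frac12$. We obtain $v\ge\eta^{n+1}M_o$ in $K_{10}(y)\supset K_1$ on a time interval of length $\varepsilon\tau_n$. Since $\eta^n\ge c\,\al^{2\log_2(1/\eta)}$, the lemma follows.
\end{proof}

\section{A Weak Harnack Inequality in the Mean}\label{S:3}
In the next statement, $l$ is the lower bound inherited from the larger scales, and $k$ is the gain at the present scale.

\begin{proposition}\label{Prop:mean}
Let $1<p<2$ and $S\ge1$. Let $v$ be a super-solution in $K_{100}\times[0,S]$, and let $l$ be a Lipschitz function on $[0,S]$ with $0\le l(t)\le v(x,t)\le1$. Then there is a Lipschitz function $k\ge0$ on $[0,S]$ such that
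\begin{equation}\label{Eq:k}
l+k\le v\ \text{ in }K_1\times[0,S],\qquad|k'|\le\frac{k^{p-1}}{2-p},
\end{equation}
and
\begin{equation}\label{Eq:mean}
\left(\fint_0^S\!\!\int_{K_2}|Dv|^pdxdt\right)^{\frac1{p-1}}\le\gm\kappa,\quad\text{where}\quad
\kappa=\fint_0^S\Big(k+|l'|^{\frac1{p-1}}\Big)dt+\frac1S .
\end{equation}
\end{proposition}
\begin{proof}
Let $m(t)=\operatorname{ess\,inf}_{K_1}v(\cdot,t)-l(t)\in[0,1]$, and define $k$ by
\[
k(t)^{2-p}=\inf_{\tau\in[0,S]}\big\{m(\tau)^{2-p}+|t-\tau|\big\}.
\]
Then $0\le k\le m$ and $k^{2-p}$ is $1$-Lipschitz, which gives \eqref{Eq:k}. If $\kappa\ge1$, then \eqref{Eq:mean} follows from \eqref{Eq:en2} for $w=1-v$. From now on we assume $\kappa<1$.

\medskip\noindent\emph{Step 1. The times at which $v-l$ is large.}
For $M>0$ and $\al\in(0,1)$ let
\[
B(M,\al)=\big\{s\in[0,S]:\ |[v(\cdot,s)-l(s)\ge M]\cap K_4|\ge\al\big\}.
\]
We claim that, with $d_1=\frac d{p-1}$,
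\begin{equation}\label{Eq:B}
\frac{|B(M,\al)|}S\le\gm\,\al^{-d_1}\frac\kappa M .
\end{equation}
The set is empty for $M>1$, so let $M\le1$. Take $s\in B(M,\al)$ such that $I_s=[s,s+M^{2-p}]\subset[0,S]$, and put $H=c_o\al^dM$. If $\int_{I_s}|l'|\,dt\ge H/2$, Jensen's inequality gives
\[
\fint_{I_s}|l'|^{\frac1{p-1}}dt\ge\Big(\frac H{2M^{2-p}}\Big)^{\frac1{p-1}}=c\,\al^{d_1}M .
\]
Otherwise the oscillation of $l$ on $I_s$ is less than $H/2$. Lemma~\ref{Lm:pow}, applied to $v-\min_{I_s}l$, then gives an interval $I\subset I_s$ with $|I|\ge H^{2-p}$ on which $m\ge H/2$. On the middle half of $I$ we have $k^{2-p}\ge\frac14H^{2-p}$. Since $3-p\le\frac1{p-1}$,
\[
\fint_{I_s}k\,dt\ge c\,\frac{H^{3-p}}{M^{2-p}}\ge c\,\al^{d_1}M .
\]
In both cases $\fint_{I_s}(k+|l'|^{\frac1{p-1}})\,dt\ge c\,\al^{d_1}M$. By Fubini's theorem, the integral of the left-hand side over $s\in[0,S-M^{2-p}]$ is at most $\kappa S$. The remaining times have measure $M^{2-p}\le1\le\kappa S/M$. This proves \eqref{Eq:B}.

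\medskip\noindent\emph{Step 2. An energy estimate.}
Set
\[
\vartheta=\frac{2-p}{2d_1},\qquad\beta=\min\Big\{\frac{\vartheta p}N,\,1-\frac p2\Big\},
\]
and fix $a\in(0,p-1)$ so close to $p-1$ that
\begin{equation}\label{Eq:b}
b:=(p-a)(p-1)<a+\beta .
\end{equation}
These numbers depend only on the data. The function $z=v-l+\kappa$ satisfies $\kappa\le z\le2$ and $z_t-\dvg\bl F\ge-l'$. We test with $z^{a+1-p}\z^p$, where $\z(x)$ is a cut-off function in $K_4$. As $a+1-p<0$, Young's inequality gives
\[
\fint_0^S\!\!\int|Dz|^pz^{a-p}\z^p\le\gm\fint_0^S\!\!\int z^a|D\z|^p+\gm\kappa^{a+1-p}\fint_0^S|l'|\,dt+\frac\gm S .
\]
Here $\fint_0^S|l'|\,dt\le\kappa^{p-1}$ by Jensen's inequality, and $1/S\le\kappa\le\kappa^a$. For $3\le r<r'\le4$ put
\begin{gather*}
Y(r)=\fint_0^S\!\!\int_{K_r}z^a\,dxdt,\qquad X=\frac{Y(r')}{(r'-r)^p}+\kappa^a,\\
\phi_r(M,t)=|[z(\cdot,t)>M]\cap K_r| .
\end{gather*}
Take $\z$ between $K_r$ and $K_{r'}$, and apply the Sobolev inequality to $z^{a/p}\z$ at each time. We find, for every $M>0$,
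\begin{equation}\label{Eq:sob}
\fint_0^S\!\!\int_{K_r}|Dz|^pz^{a-p}dxdt+M^a\fint_0^S\phi_r(M,t)^{1-\frac pN}dt\le\gm X .
\end{equation}

\medskip\noindent\emph{Step 3. Integrability beyond the exponent $p-1$.}
Let $M\ge2\kappa$ and $\al=(\kappa/M)^\vartheta$. Since $[z>M]\subset[v-l\ge M/2]$, for $t\notin B(M/2,\al)$ we have $\phi_r<\al$, and so $\phi_r\le\al^{p/N}\phi_r^{1-p/N}$. By \eqref{Eq:B} and \eqref{Eq:sob},
\begin{equation}\label{Eq:dist}
\fint_0^S\phi_r(M,t)\,dt\le\gm\Big(\frac\kappa M\Big)^{\frac p2}+\gm\Big(\frac\kappa M\Big)^{\frac{\vartheta p}N}\frac X{M^a}
\le\gm\frac{\kappa^\beta X}{M^{a+\beta}} .
\end{equation}
We have used $1-d_1\vartheta=\frac p2\ge a+\beta$ and $X\ge\kappa^a$. For $L\ge2$, multiply \eqref{Eq:dist} by $aM^{a-1}$ and integrate over $M>L\kappa$. This gives
\[
Y(r)\le\gm L^a\kappa^a+\gm L^{-\beta}X.
\]
If $L$ is a large multiple of $(r'-r)^{-p/\beta}$, we arrive at
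\[
Y(r)\le\tfrac12Y(r')+\gm(r'-r)^{-\frac{ap}\beta}\kappa^a .
\]
Since $Y$ is bounded, the standard iteration \cite[Lemma 6.1]{Giu} yields $Y(\frac72)\le\gm\kappa^a$. Hence $X\le\gm\kappa^a$ for $r=3$ and $r'=\frac72$. By \eqref{Eq:dist} and \eqref{Eq:b} we obtain the weak Harnack inequality in the mean
\begin{equation}\label{Eq:WH}
\fint_0^S\!\!\int_{K_3}z^b\,dxdt\le\gm\kappa^b .
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
By H\"older's inequality, \eqref{Eq:sob} and \eqref{Eq:WH},
\[
\fint_0^S\!\!\int_{K_3}|Dv|^{p-1}\le\Big(\fint_0^S\!\!\int_{K_3}|Dz|^pz^{a-p}\Big)^{\frac{p-1}p}\Big(\fint_0^S\!\!\int_{K_3}z^b\Big)^{\frac1p}\le\gm\kappa^{p-1}.
\]
Now use \eqref{Eq:en1} for $w=1-v\in[0,1]$, with a cut-off between $K_2$ and $K_3$:
\[
\fint_0^S\!\!\int_{K_2}|Dv|^p\le\gm\kappa^{p-1}+\frac\gm S\le\gm\kappa^{p-1}.\qedhere
\]
\end{proof}

\section{A Sum over Scales and an Auxiliary Lemma}\label{S:4}
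In this section $\rho_j=100^{-j}$.

\begin{proposition}\label{Prop:sum}
Let $S\ge1$, and let $v$ be a super-solution in $K_1\times[0,S]$ with $0\le v\le1$. Then
\[
\sum_{j=1}^\infty e_j^{\frac1{p-1}}\le\gm,\qquad\text{where}\quad e_j=\rho_j^{p-N}\fint_0^S\!\!\int_{K_{2\rho_j}}|Dv|^pdxdt .
\]
\end{proposition}
\begin{proof}
Let $l_0=0$. Suppose that $l_{j-1}\ge0$ is Lipschitz, and that $l_{j-1}\le v$ in $K_{\rho_{j-1}}\times[0,S]$. Apply Proposition~\ref{Prop:mean} to $v(\rho_jx,\rho_j^pt)$ and $l_{j-1}(\rho_j^pt)$ on $[0,S\rho_j^{-p}]$, and scale back. We obtain a Lipschitz function $k_j\ge0$ such that
\begin{gather*}
l_j:=l_{j-1}+k_j\le v\ \text{ in }K_{\rho_j}\times[0,S],\qquad|k_j'|\le\gm\rho_j^{-p}k_j^{p-1},\\
e_j^{\frac1{p-1}}\le\gm\fint_0^S\Big(k_j+|\rho_j^p\,l_{j-1}'|^{\frac1{p-1}}\Big)dt+\gm\rho_j^p .
\end{gather*}
The weights $100^{-p(j-i)}$, $1\le i<j$, have sum less than one, and $\frac1{p-1}>1$. By convexity,
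\[
|\rho_j^p\,l_{j-1}'|^{\frac1{p-1}}\le\gm\Big(\sum_{i<j}100^{-p(j-i)}k_i^{p-1}\Big)^{\frac1{p-1}}\le\gm\sum_{i<j}100^{-p(j-i)}k_i .
\]
Sum over $j$, and use that $\sum_jk_j(t)=\lim_jl_j(t)\le1$.
\end{proof}

It follows that a fixed amount of Wiener integral reduces the supremum by a fixed factor during half of the time.

\begin{lemma}\label{Lm:aux}
There are $W_o>0$ and $\epsilon_o\in(0,1)$, depending only on the data, with the following property. Let $w$ be a sub-solution in $K_R(x_o)\times I$ that vanishes outside $E$, with $0\le w\le\mu$ and $|I|\ge\mu^{2-p}R^p>0$. Suppose that $W(r,R)\ge W_o$ for some $r\in(0,R)$. Then $I$ can be divided into intervals $I'$ of equal length $|I'|\ge\mu^{2-p}(\epsilon_or)^p$, at least half of which satisfy
\begin{equation}\label{Eq:red}
w\le\big(1-\tfrac\eta2\big)\mu\qquad\text{in }K_{\epsilon_or}(x_o)\times I' .
\end{equation}
\end{lemma}
\begin{proof}
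By scaling, let $x_o=0$, $\mu=R=1$ and $I=[0,S]$ with $S\ge1$. Put $U_j=\fint_0^S\fint_{K_{2\rho_j}}w^pdxdt$. Inequality \eqref{Eq:maz} and Proposition~\ref{Prop:sum} for $v=1-w$ give
\[
\sum_{j\ge1}\big[\dl(\rho_j)U_j\big]^{\frac1{p-1}}\le\gm .
\]
On the other hand, by \eqref{Eq:doub},
\[
W_o\le\ln100+\gm\sum_{j\ge1,\ \rho_j>r}[\dl(\rho_j)]^{\frac1{p-1}}.
\]
So if $W_o$ is large, there is $j\ge1$ with $\rho_j>r$ and $U_j\le\frac1{32}$. Then the set
\[
G=\Big\{s\in[0,\tfrac34S]:\ \fint_{K_{2\rho_j}}w^p(x,s)\,dx\le\tfrac18\Big\}
\]
has measure at least $S/2$. For $s\in G$ we have $v(\cdot,s)\ge\frac12$ on at least half of $K_{2\rho_j}$. Proposition~\ref{Prop:EP} applies with $\tau=\sigma4^{p-1}\rho_j^p\in[\sigma r^p,S/4]$, and yields
\[
w\le1-\tfrac\eta2\qquad\text{in }K_{4\rho_j}\times[s+(1-\varepsilon)\tau,s+\tau].
\]
Define $\epsilon_o$ by $4\epsilon_o^p=\varepsilon\sigma$. Divide $I$ into equal intervals of length between $(\epsilon_or)^p$ and $2(\epsilon_or)^p\le\varepsilon\tau/2$. Each of them that meets the set $G+(1-\frac\varepsilon2)\tau\subset I$ satisfies \eqref{Eq:red}. Since $|G|\ge S/2$, at least half of them do.
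\end{proof}

\section{The Proof of Theorem~\ref{Thm:1}}\label{S:5}
\subsection{Preliminaries}
Let $w=(u-g^+)_+$, extended by zero, so that $0\le w\le\om_o$. It suffices to estimate $w$: the same argument applies to $-u$, and we then add the two resulting functions $\Gamma$.

Set $R_0=R$. Given $R_n>0$, choose $r_n\in(0,R_n)$ with $W(r_n,R_n)=W_o$, and let $R_{n+1}=\epsilon_or_n$. If there is no such $r_n$, let $R_{n+1}=0$ and stop. Since $\dl\le1$, in both cases
\begin{equation}\label{Eq:W1}
W(R_{n+1},R_n)\le W_1:=W_o+\ln(1/\epsilon_o).
\end{equation}
The intervals $(R_{n+1},R_n]$ cover $(0,R]$.

\subsection{The Induction}
Let $\lambda=1-\frac\eta4$. For each $n$ with $R_n>0$ we construct a finite partition $\mathcal P_n$ of $J$ into closed intervals $I$, and numbers $\mu_{n,I}>0$, such that
\begin{equation}\label{Eq:ind}
\begin{gathered}
w\le\mu_{n,I}\ \text{ in }K_{R_n}(x_o)\times I,\qquad|I|\ge\mu_{n,I}^{2-p}R_n^p,\\
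\sum_{I\in\mathcal P_n}\mu_{n,I}|I|\le\lambda^n\om_o|J| .
\end{gathered}
\end{equation}
By \eqref{Eq:omo} we can start from $\mathcal P_0=\{J\}$ and $\mu_{0,J}=\om_o$. If $R_{n+1}>0$, subdivide each $I\in\mathcal P_n$ by Lemma~\ref{Lm:aux}, used with $\mu_{n,I}$, $R_n$ and $r_n$. Give the value $(1-\frac\eta2)\mu_{n,I}$ to the subintervals that satisfy \eqref{Eq:red}, and the value $\mu_{n,I}$ to the others. Then \eqref{Eq:ind} holds for $n+1$.

\subsection{The Proof of (i) Concluded}
Let $\mu_n(t)=\max\{\mu_{n,I}:t\in I\in\mathcal P_n\}$ and
\[
\Gamma(t)=\frac1{\om_o}\sum_n\lambda^{-\frac{n+1}2}\mu_n(t).
\]
By \eqref{Eq:ind}, $\fint_J\Gamma\,dt\le\sum_n\lambda^{\frac{n-1}2}\le\gm$. If $R_{n+1}<\rho\le R_n$, then $W(\rho,R)\le(n+1)W_1$ by \eqref{Eq:W1}. Hence for every $t\in J$
\[
\limsup_{J\ni\tau\to t}\sup_{K_\rho(x_o)}w(\cdot,\tau)\le\mu_n(t)\le\Gamma(t)\,\om_o\lambda^{\frac{n+1}2}\le\Gamma(t)\,\om_oe^{-cW(\rho,R)},
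\]
with $c=|\ln\lambda|/(2W_1)$.\qed

\subsection{The Super-Critical Range}
Let $p>p_*$. By Lemma~\ref{Lm:mon}, $u$ solves an equation whose operator is monotone in $\xi$ and independent of $u$. We may therefore use \cite[Lemma 5.1]{GLL}, which states the following.

\smallskip
\emph{Let $Q=K_{16\rho}(x_o)\times[s,t_2]\subset K_R(x_o)\times J$, $\mu=\sup_Qw$ and $v=\mu-w$. There is $c_*\in(0,1)$, depending only on the data, such that if
\[
\theta(t)=c_*\Big[\fint_{K_{2\rho}(x_o)}v(x,t)\,dx\Big]^{2-p}\quad\text{and}\quad s\le t-\theta(t)\rho^p<t+\theta(t)\rho^p\le t_2,
\]
then both $\fint_{K_{2\rho}(x_o)}v(x,t)\,dx$ and $\inf_{K_{2\rho}(x_o)}v(\cdot,t+\theta(t)\rho^p)$ are at least $c\,\mu[\dl(\rho)]^{\frac1{p-1}}$.}
\smallskip

Suppose $\mu\dl(\rho)>0$, and let $s+2\om_o^{2-p}\rho^p<\tau<t_2$. The function $\theta$ is continuous, and $0\le\theta\le\om_o^{2-p}$. So, as in \cite[\S6.3]{GLL}, there is $t\in[\tau-\om_o^{2-p}\rho^p,\tau]$ with $t+\theta(t)\rho^p=\tau$. We check that $\theta(t)>0$. Since $v=\mu$ on a set of positive capacity, $\theta>0$ at almost every time. At such times near $t$, the first conclusion above bounds $\theta$ away from zero, and continuity does the rest. The second conclusion now gives
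\[
w\le\big(1-c[\dl(\rho)]^{\frac1{p-1}}\big)\mu\qquad\text{in }K_\rho(x_o)\times[s+2\om_o^{2-p}\rho^p,t_2].
\]
This is trivially true if $\mu\dl(\rho)=0$.

We iterate over the radii $16^{-j}R$, $j\ge1$, starting from $s=t_1$. The waiting times add up to at most $\frac2{15}\om_o^{2-p}R^p$. By \eqref{Eq:doub},
\[
w\le\gm\,\om_oe^{-cW(\rho,R)}\qquad\text{in }K_\rho(x_o)\times[t_1+\tfrac2{15}\om_o^{2-p}R^p,t_2]
\]
for all $\rho\le R$. Thus, after decreasing $c$, we may replace $\Gamma$ by $\min\{\Gamma,\gm\}$ for $t\ge t_1+\frac12\om_o^{2-p}R^p$. This proves (ii).\qed

\subsection{The Proof of Corollary~\ref{Cor:1}}
Let $x_o$ be a Wiener point, and let $\om_o=1+\sup|u|+\sup|g|$. Apply Theorem~\ref{Thm:1} for all rational $R$ and all $J$ with rational endpoints such that $|J|\ge\om_o^{2-p}R^p$. Outside one null set of times, all the corresponding functions $\Gamma$ are finite. If such a time $t$ is interior to $J$, letting $\rho\to0$ in \eqref{Eq:main} gives
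\[
\limsup_{E_T\ni(x,\tau)\to(x_o,t)}|u(x,\tau)-g(x_o,t)|\le g^+-g^- .
\]
Letting $J$ shrink to $t$ and $R\to0$ proves \eqref{Eq:cont}.

If $x_o$ is not a Wiener point, then by \cite{KM} there are a smooth $g=g(x)$ and a bounded $p$-harmonic function $u$, with $u-g\in W^{1,p}_o(E)$, that does not tend to $g(x_o)$ at $x_o$. This stationary solution violates \eqref{Eq:cont} at every time.\qed

\section{The Proof of Theorem~\ref{Thm:2}}\label{S:6}
We remove from a ball a sequence of small balls that accumulate at the origin. Around each of them we choose the coefficient so that, during periodically recurring time windows, the ball influences the origin much less than its capacity would suggest. In this section constants depend only on $N$, $p$ and $q$, and the auxiliary notation of Sections \ref{S:2}--\ref{S:5} is not retained.

\subsection{A Barrier}
Let $\beta=\frac{N-p}{p-1}$ and $\kappa=\beta-N$. The assumption $p\le p_*$ means exactly that $\kappa\ge0$. In particular $\beta\ge2$. For $r=|x|$ introduce the variable
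\[
y=\int_1^rs^{-\kappa-1}ds,\qquad\text{so that}\quad r\frac{dy}{dr}=r^{-\kappa}=1-\kappa y .
\]
For $L>0$ let $r_L\in(0,1)$ be the radius at which $y=-L$. Thus $r_L=e^{-L}$ if $\kappa=0$, and $r_L=(1+\kappa L)^{-1/\kappa}$ otherwise. Take $m=1$ in the first case, and $m=1+q(N-p)/\kappa$ in the second. In both cases
\begin{equation}\label{Eq:pi}
\pi(L):=(2m)^mr_L^\beta L^{-m}=o\big(r_L^{q(N-p)}\big)\qquad\text{as }L\to\infty .
\end{equation}

\begin{lemma}\label{Lm:bar}
For every $L>2m$ there are $P_L>0$, $\theta_L\in(0,1)$, and functions $V\ge0$ and $a_*$ on $\{|x|\ge r_L\}\times[0,\infty)$, radial in $x$ and $P_L$-periodic in $t$, such that:
\begin{itemize}
\item[\rm(a)] $\gm^{-1}\le a_*\le\gm$, with $\gm\ge1$ independent of $L$;
\item[\rm(b)] within each period $V$ is locally Lipschitz, $V_r<0$, and
\[
V_t-\dvg(a_*|DV|^{p-2}DV)\ge0,
\]
while at the end of a period $V$ can only jump upwards;
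\item[\rm(c)] $V\ge1$ for $|x|=r_L$;
\item[\rm(d)] $V\le\pi(L)$ for $|x|=1$ during the last fraction $\theta_L$ of each period.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b=1+m(2-p)$ and $\al=m(p-1)$, so that $m-b=\al-1$. For $0\le t\le P:=(2L)^b-m^b$ let $\ell(t)=((2L)^b-t)^{1/b}$, which decreases from $2L$ to $m$. For $y\ge-L$ define
\[
(w,\Phi)=\begin{cases}
\big(2|y|^m-\ell^b|y|^{\al-1},\ \ \frac1m|y|^\al\big)&\text{if }y\le-\ell,\\[3pt]
\big(\ell^m,\ \ \frac1m\ell^\al+m(y+\ell)\ell^{\al-1}\big)&\text{if }|y|\le\ell,\\[3pt]
\big(y^m,\ \ (\frac1m+2m)y^\al\big)&\text{if }y\ge\ell .
\end{cases}
\]
Both functions are continuous across $|y|=\ell$ and locally Lipschitz. In the three regions, $w_t+\Phi_y$ equals respectively
\[
(2-p)|y|^{\al-1},\qquad m\big(1-\tfrac1b\big)\ell^{\al-1},\qquad\al\big(\tfrac1m+2m\big)y^{\al-1}.
\]
Hence $w_t+\Phi_y\ge0$. With $Y=\max\{|y|,\ell\}\ge m$ we have
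\[
Y^m\le w\le2Y^m,\qquad\tfrac1mY^\al\le\Phi\le3mY^\al .
\]
In the first region $1-\kappa y\le(1+\kappa)|y|$, and $0\le-w_y\le3m|y|^{m-1}$ because $|\al-1|\le m$. In the third region $0\le(1-\kappa y)w_y\le my^{m-1}\le w$. Since $\beta\ge2$, it follows that
\[
w\le\Psi:=\beta w-(1-\kappa y)w_y\le\gm w .
\]
Consequently $\tilde a=\Phi\Psi^{1-p}$ lies between $\gm^{-1}$ and $\gm$.

Put $\tilde V=r^{-\beta}w$. Then $\tilde V_r=-r^{-\beta-1}\Psi$. Since $(\beta+1)(p-1)=N-1$, we get $\tilde a|\tilde V_r|^{p-1}=r^{1-N}\Phi$, and so
\[
\tilde V_t-\dvg(\tilde a|D\tilde V|^{p-2}D\tilde V)=r^{-\beta}(w_t+\Phi_y)\ge0 .
\]
Moreover $w(y,P)\le\max\{2L,y\}^m=w(y,0)$, so the $P$-periodic extension of $\tilde V$ can only jump upwards. At $r=r_L$ we have $\tilde V\ge H:=L^mr_L^{-\beta}$. At $r=1$ and for $P-1\le t<P$ we have $\tilde V=\ell^m\le(2m)^m$. The lemma follows with
\[
V(x,t)=H^{-1}\tilde V(x,H^{2-p}t),\qquad a_*(x,t)=\tilde a(x,H^{2-p}t),
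\]
$P_L=H^{p-2}P$ and $\theta_L=1/P$.
\end{proof}

We fix $\Lambda=2\gm$, with $\gm$ as in (a). We also fix a sequence $L_n>2m$ such that
\begin{equation}\label{Eq:Ln}
\sum_nr_{L_n}^{q(N-p)}=\infty,\qquad\sum_n\pi(L_n)\le\frac18 .
\end{equation}
To obtain it, for each $i\ge1$ use \eqref{Eq:pi} to find $L$ with $\pi(L)\le2^{-i-4}r_L^{q(N-p)}$, and repeat this value $\lceil r_L^{-q(N-p)}\rceil$ times.

\subsection{A Stability Lemma}
Let $B_r$ be the ball of radius $r$ about the origin. Take $T=1$ and $g(x,t)=t\psi(x)$, where $\psi\in C_o^\infty(B_2)$, $0\le\psi\le1$ and $\psi=1$ on $B_1$.

A \emph{configuration} is a pair $(F,a)$, where $F\subset B_1$ is compact and $a:B_2\times(0,1)\to[\Lambda^{-1},\Lambda]$ is measurable. Its \emph{solution} is the solution to \eqref{Eq:pb} with $E=B_2\setminus F$, $\bl A=a|\xi|^{p-2}\xi$ and $u(\cdot,0)=0$. It exists and is unique by the theory of monotone operators \cite[Chapter 2]{Lio}. Comparison gives $0\le u\le1$, and testing with $u-g$ gives $\iint_{E_T}|Du|^p\le\gm$. After extension by zero to $t<0$, the interior H\"older estimates \cite[Chapter IV]{DiB} hold up to $t=0$, uniformly over all configurations.

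\begin{lemma}\label{Lm:stab}
For $d,\epsilon\in(0,1)$ there is $\bar\sigma(d,\epsilon)>0$ with the following property. If $(F_1,a_1)$ and $(F_2,a_2)$ coincide outside $\overline{B}_\sigma$, with $\sigma\le\bar\sigma(d,\epsilon)$, then their solutions satisfy $|u_1-u_2|(x,t)\le\epsilon$ for all $t\in[0,1]$ and all $x\in B_1$ with $\dist(x,F_1\cup F_2)\ge d$.
\end{lemma}
\begin{proof}
Take $\z(x)\in[0,1]$ with $\z=0$ in $B_{2\sigma}$, $\z=1$ outside $B_{3\sigma}$ and $|D\z|\le2/\sigma$. The function $(u_1-u_2)\z$ is admissible in both equations. By monotonicity and the energy bound,
\[
\sup_t\int(u_1-u_2)^2\z\,dx\le\gm\iint\big(|Du_1|+|Du_2|\big)^{p-1}|D\z|\le\gm\sigma^{\frac{N-p}p}.
\]
The right-hand side and $|B_{3\sigma}|$ tend to zero with $\sigma$, while $u_1$ and $u_2$ have a modulus of continuity in $B_{d/2}(x)$ that is independent of the configurations. The claim follows.
\end{proof}

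\subsection{The Induction}
We construct configurations $(F_n,a_n)$, with solutions $u_n$, and radii $\sigma_n$ such that $\dist(0,F_n)\ge2\sigma_n$. We start from $F_0=\emptyset$, $a_0=1$, $u_0=0$ and $\sigma_0=\frac12$. Let $\epsilon_n=2^{-n-6}$.

At step $n$, choose a Lipschitz function $\varphi(t)$ with $3\epsilon_n\le\varphi-u_{n-1}(0,\cdot)\le4\epsilon_n$. Next choose $R\le\epsilon_n$ so small that
\begin{gather*}
2R<\min\{\sigma_{n-1},\bar\sigma(\sigma_{n-1},\epsilon_n)\},\qquad R\|\varphi'\|_\infty\le N-1,\\
|u_{n-1}(x,t)-u_{n-1}(0,t)|\le\epsilon_n\quad\text{in }\overline{B}_{2R}\times[0,1].
\end{gather*}
Then take $\rho_n\le R/4$ with $2\rho_n\le\bar\sigma(R/2,\epsilon_n)$. A further smallness condition on $\rho_n$ will be imposed in \eqref{Eq:Pn}. Pick $x_n$ with $|x_n|=\rho_n$, and set
\[
F_n=F_{n-1}\cup\{|x-x_n|\le r_{L_n}\rho_n\},\qquad\Omega=\{r_{L_n}\rho_n<|x-x_n|<R\}.
\]
Note that $0\in\Omega\subset B_{2R}$.

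Let $V_n$ and $a_{*,n}$ be the functions of Lemma~\ref{Lm:bar} for $L=L_n$, evaluated at $((x-x_n)/\rho_n,t/\rho_n^p)$. Their period is $P_n=P_{L_n}\rho_n^p$. We call the closed final fraction $\theta_{L_n}$ of each period an \emph{$n$-window}. In $\Omega$ define
\[
U=\varphi(t)+R-|x-x_n|+V_n,\qquad a_n=\frac{1+a_{*,n}|DV_n|^{p-1}}{(1+|DV_n|)^{p-1}}\in[\Lambda^{-1},\Lambda],
\]
and let $a_n=a_{n-1}$ elsewhere. Since $V_n$ decreases with $|x-x_n|$,
\[
a_n|DU|^{p-2}DU=-\frac{x-x_n}{|x-x_n|}+a_{*,n}|DV_n|^{p-2}DV_n .
\]
Hence, within each period,
\[
U_t-\dvg(a_n|DU|^{p-2}DU)\ge\varphi'+\frac{N-1}R\ge0\qquad\text{in }\Omega .
\]

Let $\tilde u$ be the solution of $(F_{n-1},a_n)$. On the sphere $|x-x_n|=R$, two applications of Lemma~\ref{Lm:stab} give
\[
u_n\le\tilde u+\epsilon_n\le u_{n-1}+2\epsilon_n\le\varphi\le U .
\]
On the inner sphere $u_n\le1\le U$, and at $t=0$ we have $u_n=0\le U$. Comparison on one period after the other shows that $u_n\le U$ in $\Omega$. By (d) and the continuity of $u_n(0,\cdot)$,
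\begin{equation}\label{Eq:step}
u_n(0,t)\le u_{n-1}(0,t)+5\epsilon_n+\pi(L_n)\qquad\text{if $t\le1$ lies in an $n$-window}.
\end{equation}
To complete the step, choose $z_n$ with $0<|z_n|<\frac12\dist(0,F_n)$ such that $|u_n(z_n,\cdot)-u_n(0,\cdot)|\le\epsilon_n$, and let
\[
\sigma_n=\min\{|z_n|/2,\ \bar\sigma(|z_n|/2,\epsilon_n)\}.
\]

\subsection{The Proof Concluded}
Let $F=\{0\}\cup\bigcup_nF_n$, $E=B_2\setminus F$, and $a=\lim a_n$. The last sequence is eventually constant at every $x\ne0$. Let $u$ be the solution of $(F,a)$.

The intervals $(2\rho_n,4\rho_n)$ are disjoint, and on the $n$-th one $\dl\ge c\,r_{L_n}^{N-p}$. By \eqref{Eq:Ln}, $\int_0^1[\dl(s)]^q\frac{ds}s=\infty$.

The configurations $(F,a)$ and $(F_n,a_n)$ coincide outside $\overline B_{\sigma_n}$, and $\dist(z_n,F)\ge|z_n|/2$. Suppose that $t\in[\frac12,\frac34]$ lies in an $n$-window for every $n$. By Lemma~\ref{Lm:stab}, \eqref{Eq:step} and \eqref{Eq:Ln},
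\[
u(z_n,t)\le u_n(0,t)+2\epsilon_n\le7\sum_i\epsilon_i+\frac18<\frac14\le g(0,t)-\frac14,
\]
and $z_n\to0$. It remains to find a large compact set of such times.

Put $\lambda_0=\frac14$, $\lambda_n=\theta_{L_n}P_n$ and $D_n=4\prod_{i=1}^n(2/\theta_{L_i})$. The numbers $D_n$ do not depend on the radii $\rho_i$. So at step $n$ we can take $\rho_n$ small enough to have
\begin{equation}\label{Eq:Pn}
P_n\le\tfrac14\lambda_{n-1},\qquad h(s)\ge nD_ns\quad\text{for }0<s\le P_n .
\end{equation}
Let $Z_0=[\frac12,\frac34]$. Suppose that $Z_{n-1}$ consists of disjoint closed intervals of length $\lambda_{n-1}$. Each of them contains at least $\lceil\lambda_{n-1}/(2P_n)\rceil$ complete $n$-windows. We keep exactly this number in each, and call their union $Z_n$. Let $Z=\bigcap_nZ_n$.

Let $\nu$ be the probability measure on $Z$ that gives the same mass $\nu_n$ to all the intervals of $Z_n$. Then $\nu_n\le2\nu_{n-1}P_n/\lambda_{n-1}$, and hence $\nu_n\le D_n\lambda_n$. An interval $I$ with $P_{n+1}\le|I|<P_n$ meets at most $3|I|/P_{n+1}$ intervals of $Z_{n+1}$. Therefore
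\[
\nu(I)\le\frac{3|I|}{P_{n+1}}\,\nu_{n+1}\le6D_n|I|\le\frac6n\,h(|I|).
\]
So every cover of $Z$ by intervals $I_i$ with $0<|I_i|<P_n$ satisfies $\sum_ih(|I_i|)\ge n/6$. Letting $n\to\infty$ gives $\mathcal H^h(Z)=\infty$. If $h(r)=r\ln(1/r)$ for small $r$, then $Z$ has Hausdorff dimension one.\qed

\begin{thebibliography}{99}
\bibitem{AP} B. Avelin and M. Parviainen, Wiener's criterion and resolutivity for the $p$-parabolic equation, arXiv:2610.26466.
\bibitem{BBGP} A. Bj\"orn, J. Bj\"orn, U. Gianazza and M. Parviainen, Boundary regularity for degenerate and singular parabolic equations, \emph{Calc. Var. Partial Differential Equations} 52 (2015), 797--827.
\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.
\bibitem{DGVc} E. DiBenedetto, U. Gianazza and V. Vespri, Local clustering of the non-zero set of functions in $W^{1,1}(E)$, \emph{Rend. Lincei Mat. Appl.} 17 (2006), 223--225.
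\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, New York, 2012.
\bibitem{FV} S. Fornaro and V. Vespri, Harnack estimates for non-negative weak solutions of a class of singular parabolic equations, \emph{Manuscripta Math.} 141 (2013), 85--103.
\bibitem{GZ} R. Gariepy and W. P. Ziemer, A regularity condition at the boundary for solutions of quasilinear elliptic equations, \emph{Arch. Rational Mech. Anal.} 67 (1977), 25--39.
\bibitem{GLd} U. Gianazza and N. Liao, A boundary estimate for degenerate parabolic diffusion equations, arXiv:1807.06387.
\bibitem{GL} U. Gianazza and N. Liao, A boundary estimate for singular sub-critical parabolic equations, arXiv:2003.05066.
\bibitem{GLL} U. Gianazza, N. Liao and T. Lukkari, A boundary estimate for singular parabolic diffusion equations, \emph{NoDEA Nonlinear Differential Equations Appl.} 25 (2018). Numbering as in arXiv:1703.04907.
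\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.
\bibitem{KL} T. Kilpel\"ainen and P. Lindqvist, On the Dirichlet boundary value problem for a degenerate parabolic equation, \emph{SIAM J. Math. Anal.} 27 (1996), 661--683.
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.
\bibitem{Lio} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.
\bibitem{Maz} V. G. Maz'ya, On the continuity at a boundary point of solutions of quasi-linear elliptic equations, \emph{Vestnik Leningrad. Univ.} 25 (1970), 42--55.
\bibitem{Sk} I. I. Skrypnik, Regularity of a boundary point for singular parabolic equations with measurable coefficients, \emph{Ukrainian Math. J.} 56 (2004).
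\end{thebibliography}
\end{document}
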